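\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\ri}{\longrightarrow}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
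\DeclareMathOperator{\End}{End}

\begin{document}

\title[The realization problem for exchange rings]
{Noncommutative localization and\\ the realization problem for exchange rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The f.g.\ projective modules over an exchange ring $R$ form a conical
refinement monoid $V(R)$. The realization problem for exchange rings
asks whether every conical refinement monoid with an order-unit occurs
in this way. We show that the answer is no. The obstruction comes from
the chain complexes killed by the noncommutative localizations of $R$
at the order-ideals of $V(R)$. Their Euler characteristics attach to
any failure of cancellation in $V(R)$ a conserved flux, and we construct
refinement monoids of cardinality $\aleph_1$ in which no such flux
exists. One is a directed union of finite refinement monoids, and
another is stably finite, strongly separative and unperforated. We also
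prove that the monoids of exchange rings cannot be characterized by any
set of first-order axioms.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Unless we say otherwise, rings have an identity element and modules are
right modules. All monoids are commutative, and $x\leq y$ means that
$x+z=y$ for some $z$.
\medskip

The isomorphism classes of f.g.\ projective modules over a ring $R$ form
a monoid $V(R)$ under direct sum. It is \emph{conical}, meaning that
$x+y=0$ forces $x=y=0$. It also has an \emph{order-unit}, that is an
element $u$ such that every $x$ satisfies $x\leq nu$ for some $n$. By
the work of Bergman \cite{Bergman} and of Bergman and Dicks \cite{BD},
every monoid with these two properties is $V(R)$ for some $R$. Further
restrictions appear when $R$ has a good supply of idempotents.

\begin{defin}\label{Dexchange}
A ring $R$ is an \emph{exchange ring} if for every $a\in R$ there is an
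idempotent $e\in aR$ with $1-e\in(1-a)R$.
\end{defin}

\begin{example}
Von Neumann regular rings and semiperfect rings are exchange rings; see
Nicholson \cite{Nicholson}. A unital $C^*$-algebra is an exchange ring
precisely when it has real rank zero \cite{AGOP}.
\end{example}

\begin{defin}
A monoid is a \emph{refinement monoid} if, whenever $x_1+x_2=y_1+y_2$,
there are elements $z_{ij}$ with
$$x_i~=~z_{i1}+z_{i2}~,\qquad y_j~=~z_{1j}+z_{2j}\qquad(i,j=1,2)~.$$
\end{defin}

The monoid of an exchange ring is a refinement monoid \cite{AGOP}. The
question of a converse goes back to Goodearl \cite{Goodearl} for regular
rings, and to Ara, Goodearl, O'Meara and Pardo \cite{AGOP} for exchange
rings. See Ara's survey \cite{AraSurvey} for both.

\begin{problem}[The realization problem for exchange rings]\label{Prob}
Is every conical refinement monoid with an order-unit isomorphic to
$V(R)$ for some exchange ring $R$?
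\end{problem}

There is a substantial list of positive results. Ara and Brustenga
\cite{AB} realized the monoids of graphs, and Ara, Bosa and Pardo
\cite{ABP} realized all finitely generated conical refinement monoids,
in both cases by regular rings. Ara and Goodearl \cite{AGwild} realized
certain monoids which are not direct limits of finitely generated
refinement monoids. For recent work see \cite{ABCPV}.
\medskip

In the negative direction, Wehrung \cite{W98} found a conical refinement
monoid of cardinality $\aleph_2$ which is not the monoid of a
\emph{regular} ring. This left Problem~\ref{Prob} open, and the two
classes of rings really do behave differently. Wehrung later constructed
an exchange ring whose monoid is that of no regular ring and of no
$C^*$-algebra of real rank zero \cite{W13}. The same article shows that
realization by exchange rings cannot be made functorial, but it does not
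exclude any single monoid.
\medskip

We answer Problem~\ref{Prob} in the negative (Theorem~\ref{Tmain})~:

\begin{theorem}\label{I1}
There is a conical refinement monoid $M$ with an order-unit, of
cardinality $\aleph_1$, which is not isomorphic to $V(R)$ for any
exchange ring $R$. In fact, every ring $R$ with $V(R)\cong M$ has a
two-sided ideal which is not contained in the Jacobson radical and yet
contains no nonzero idempotent.\hfill$\Box$
\end{theorem}

By the usual standards these monoids are very well behaved
(Proposition~\ref{Pprops} and Lemma~\ref{Lpieces})~:

\begin{theorem}\label{I2}
The monoid $M$ of Theorem~\ref{I1} can be chosen to be of either of the
following kinds.
\begin{itemize}
\item[(i)] $M$ satisfies the identity $3x=x$, and is a directed union of
finite refinement monoids.
\item[(ii)] $M$ is stably finite, strongly separative and unperforated.
That is, for $x,y\in M$ and $n\geq1$,
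$$\begin{array}{rcl}
x+y=x&\Longrightarrow&y=0~,\\
2x=x+y&\Longrightarrow&x=y~,\\
nx\leq ny&\Longrightarrow&x\leq y~.
\end{array}$$
\end{itemize}
\hfill$\Box$
\end{theorem}

In particular the monoid in (i) is tame, in the sense of \cite{AGtame}.
One might hope to rescue Problem~\ref{Prob} by adding further axioms to
refinement. No first-order axioms will do (Theorem~\ref{Telem})~:

\begin{theorem}\label{I3}
In case {\rm(i)} of Theorem~\ref{I2} we may also arrange that every
countable subset of $M$ lies in a countable elementary submonoid which
is the monoid of an exchange ring. Hence realizability by an exchange
ring is not preserved by elementary equivalence, even among conical
refinement monoids with an order-unit.\hfill$\Box$
\end{theorem}

\begin{remark}
Uncountability is essential to our argument. We do not settle the
versions of the realization problem in which the monoid is required to
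be countable.
\end{remark}

The method comes from noncommutative localization. Let $\sigma$ be a set
of maps between f.g.\ projective $R$-modules. Neeman and Ranicki
\cite{NR} study the Cohn localization $\sigma^{-1}R$ through the
category $D^c(R,\sigma)$ of bounded f.g.\ projective complexes which it
kills. They obtain a boundary map
$$K_1(\sigma^{-1}R)\ri K_0\big(D^c(R,\sigma)\big)$$
for every $\sigma$, whereas the earlier sequence of Schofield
\cite{Schofield} assumes that $R\ri\sigma^{-1}R$ is injective. We use
the opposite extreme. An order-ideal $\fc\subset V(R)$ determines the
set $\sigma$ of maps $0\ri P$ with $[P]\in\fc$, and then
$R\ri\sigma^{-1}R$ is surjective. The target of the boundary map is the
group completion $G(\fc)$ of $\fc$. Thus invertible matrices over
quotients of $R$ have an index, and the index lies in a group which
depends only on the monoid.
\medskip

Suppose now that $z+x=z+y$ in $V(R)$. This equation is witnessed by a
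single matrix $v$, with kernel of class $x$ and cokernel of class $y$.
Suppose also that $V(R)$ is cut into a left part $\fa$ containing $x$
and $y$, a middle part $\fc$, and a right part $\fb$ disjoint from
$\fa$. If $R$ is an exchange ring we can form the matrix which is $1$ on
the left and $v$ on the right. Its index in $G(\fc)$ is the \emph{flux}
of $v$ through the cut. Theorem~\ref{Tflux} says that
\begin{itemize}
\item[(i)] at the far left the flux is $y-x$,
\item[(ii)] the flux is conserved when the cut is moved.
\end{itemize}
We shall build a monoid with $\omega_1$ successive cuts, for which the
flux takes values in an inverse system of groups $H_\alpha$. Refinement
only needs the maps $H_\beta\ri H_\alpha$ to be surjective. A ring would
provide a nonzero element of $\varprojlim H_\alpha$. It has been known
since Higman and Stone \cite{HS} that the first does not guarantee the
second.
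\medskip

Cutting an operator in two and taking an index is a familiar device.
The models for our flux are Pedersen's description of the lower
$K$-groups \cite{Pedersen} and Kitaev's flow of a unitary matrix
\cite[Appendix~C]{Kitaev}. The index map of an exchange ring was
studied, for a different purpose, by Perera \cite{Perera}.

\section{Localization at an order-ideal}\label{Sindex}

In this section $R$ is any ring, and $J$ is its Jacobson radical. We
define the index and establish the few properties which will be used.

\begin{notation}\label{Nideal}
An \emph{order-ideal} of a monoid is a submonoid $\fc$ such that
$x\leq y\in\fc$ implies $x\in\fc$. Its group completion is written
$G(\fc)$.

Let $\fc$ be an order-ideal of $V(R)$. A \emph{$\fc$-module} is a f.g.\
projective module whose class lies in $\fc$. The elements of
$R=\End(R_R)$ which factor through a $\fc$-module form a two-sided ideal
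$I_\fc$. A map $R^n\ri R^n$ has its entries in $I_\fc$ if and only if it
factors through a $\fc$-module. The quotient $R/I_\fc$ is the Cohn
localization $\sigma^{-1}R$, where $\sigma$ consists of the maps
$0\ri P$ with $P$ a $\fc$-module. We put
$$R_\fc~=~R/(I_\fc+J)~.$$
\end{notation}

\begin{lemma}\label{Ltrace}
A f.g.\ projective module $P$ is a $\fc$-module if and only if
$P=PI_\fc$.
\end{lemma}

\begin{proof}
If $P$ is a $\fc$-module then every map $P\ri R$ takes values in
$I_\fc$, and the dual basis lemma gives $P=PI_\fc$. Conversely, every
element of $PI_\fc$ is in the image of a map from a $\fc$-module to $P$.
If $P=PI_\fc$ then $P$, being finitely generated, is a quotient of a
$\fc$-module. It is therefore a direct summand of one.
\end{proof}

\begin{defin}
Let $\cD_\fc$ be the homotopy category of those bounded f.g.\ projective
complexes $C$ which are chain equivalent to a bounded complex $P_*$ of
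$\fc$-modules. For such a complex put
$$\chi_\fc(C)~=~\sum_i(-1)^i[P_i]~\in~G(\fc)~.$$
\end{defin}

The mapping cone of a chain equivalence between two choices of $P_*$ is
contractible, so its even and odd parts are isomorphic $\fc$-modules.
Hence $\chi_\fc$ is well defined. The category $\cD_\fc$ is closed under
mapping cones, and $\chi_\fc$ is additive on triangles.

For a matrix $v\in M_n(R)$, let $C(v)$ be the complex $v:R^n\ri R^n$,
placed in degrees $1$ and $0$.

\begin{prop}\label{Pindex}
If $v\in M_n(R)$ is invertible over $R_\fc$, then $C(v)$ lies in
$\cD_\fc$. The element $\chi_\fc(C(v))$ depends only on the image of $v$
in $GL_n(R_\fc)$.
\end{prop}

\begin{proof}
The image of $J$ in $R/I_\fc$ lies in the Jacobson radical, so $v$ is
already invertible over $R/I_\fc$. Let $w\in M_n(R)$ represent its
inverse. Write $1-vw=\beta\alpha$, with $\alpha:R^n\ri P$ and
$\beta:P\ri R^n$ and with $P$ a $\fc$-module. Then $(v,\beta)$ is
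surjective, and we have a split exact sequence
$$0\ri Q\ri R^n\oplus P\xrightarrow{~(v,\beta)~}R^n\ri0~.$$
Reduce it modulo $I_\fc$. The module $P$ becomes zero and $v$ becomes an
isomorphism, so $Q=QI_\fc$. By Lemma~\ref{Ltrace}, $Q$ is a
$\fc$-module. Up to sign, the sequence is the mapping cone of a chain
map from the complex $Q\ri P$ to $C(v)$. This map is therefore a chain
equivalence, and $C(v)$ lies in $\cD_\fc$.

Next suppose that $v'\equiv v$ modulo $I_\fc$. Write
$v'-v=\beta'\alpha'$, factoring through a $\fc$-module $P'$. Since
$$(v',\beta')~=~(v,\beta')\begin{pmatrix}1&0\\ \alpha'&1\end{pmatrix}~,$$
the two complexes $R^n\oplus P'\ri R^n$ with differentials $(v,\beta')$
and $(v',\beta')$ are isomorphic. They are the mapping cones of maps
from $P'$ to $C(v)$ and to $C(v')$. Hence
$$\chi_\fc(C(v))-[P']~=~\chi_\fc(C(v'))-[P']~.$$

Finally suppose that $v'\equiv v+j$ modulo $I_\fc$, with $j\in M_n(J)$.
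Then $v'\equiv v(1+wj)$ modulo $I_\fc$. The matrix $1+wj$ is invertible
over $R$, so $C(v(1+wj))$ is isomorphic to $C(v)$, and the previous
paragraph applies.
\end{proof}

\begin{defin}
The \emph{index} is the function
$$\ind_\fc~:~GL_n(R_\fc)\ri G(\fc)~;~v\mapsto\chi_\fc(C(v))~.$$
\end{defin}

\begin{remark}\label{Rnatural}
The index is natural. If $\fc\subset\fc'$ then a complex of
$\fc$-modules is also a complex of $\fc'$-modules, and so the map
$G(\fc)\ri G(\fc')$ takes $\ind_\fc(v)$ to $\ind_{\fc'}(v)$.
\end{remark}

\begin{remark}
The category $\cD_\fc$ is thick, by \cite[Theorem~2.8]{BS}. It is thus
the category $D^c(R,\sigma)$ of \cite{NR}, and the first assertion of
Proposition~\ref{Pindex} is a special case of
\cite[Proposition~5.3]{NR}.
\end{remark}

In forming $R_\fc$ we divided by the radical of $R$. One may not divide
by the radical of $R/I_\fc$, even when $R$ is an exchange ring.

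\begin{example}\label{Eradical}
Let $k$ be a field, let $W=k[t]_{(t)}$, and let $I\subset\End_k(W)$ be
the ideal of maps of finite rank. Multiplication by a nonzero polynomial
is invertible modulo $I$, so the field $k(t)$ embeds in $\End_k(W)/I$.
Let $R\subset\End_k(W)$ be the inverse image of the local ring
$k[t]_{(t-1)}$. It is an extension of a local ring by a regular ideal,
and hence an exchange ring \cite{AraExt}. We have $I=I_\fc$, where
$\fc\cong\NN$ is generated by the class of a projection of rank one.
Multiplication by $t$ has index $1\in G(\fc)=\ZZ$, although it is
congruent to $1$ modulo the radical of $R/I$.
\end{example}

\section{The flux through a cut}\label{Sflux}

We now derive a condition which the monoid of an exchange ring must
satisfy. Only a weak consequence of the exchange property is needed.

\begin{hypothesis}\label{Hyp}
Every two-sided ideal of $R$ which is not contained in $J$ contains a
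nonzero idempotent.
\end{hypothesis}

\begin{lemma}[Nicholson \cite{Nicholson}]\label{Lexch}
Exchange rings satisfy Hypothesis~\ref{Hyp}.
\end{lemma}

\begin{proof}
An ideal not contained in $J$ has an element $a$ with $(1-a)R\neq R$.
The idempotent $e\in aR$ of Definition~\ref{Dexchange} lies in the
ideal, and it is nonzero because $1-e\in(1-a)R$.
\end{proof}

\begin{defin}\label{Dcut}
A \emph{cut} of a monoid is a triple $s=(\fa,\fc,\fb)$ of order-ideals
such that
\begin{itemize}
\item[(i)] $\fa\cap\fb=\{0\}$,
\item[(ii)] some sum $a+c+b$, with $a\in\fa$, $c\in\fc$ and $b\in\fb$,
is an order-unit.
\end{itemize}
A cut $s'=(\fa',\fc',\fb')$ is a \emph{thickening} of $s$ if
$$\fa'\subset\fa~,\qquad\fc\subset\fc'~,\qquad\fb'\subset\fb~.$$
\end{defin}

Example~\ref{Eradical} is the reason for asking that $\fa\cap\fb$ be
zero, and not merely contained in $\fc$. It puts the error terms in the
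radical of $R$ itself, where the index does not see them.

\begin{lemma}\label{Lcentral}
Assume Hypothesis~\ref{Hyp}, and let $s=(\fa,\fc,\fb)$ be a cut of
$V(R)$. Let $A$ and $B$ be the images of $I_\fa$ and $I_\fb$ in $R_\fc$.
\begin{itemize}
\item[(i)] There is a unique $q_s\in B$ with $1-q_s\in A$. It is a
central idempotent of $R_\fc$, and $q_sA=0$.
\item[(ii)] If $s'=(\fa',\fc',\fb')$ is a thickening of $s$, then the
map $R_\fc\ri R_{\fc'}$ takes $q_s$ to $q_{s'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $e$ be an idempotent in $I_\fa\cap I_\fb$. By
Lemma~\ref{Ltrace} the class of $eR$ lies in $\fa\cap\fb$, so $e=0$.
Hypothesis~\ref{Hyp} gives $I_\fa\cap I_\fb\subset J$, and therefore
$$AB~=~BA~=~0~.$$
By Definition~\ref{Dcut}(ii) we have $I_\fa+I_\fc+I_\fb=R$, and so
$A+B=R_\fc$. It follows that $A\cap B=(A\cap B)(A+B)=0$. Thus $R_\fc$ is
the direct sum of the ideals $A$ and $B$, and $q_s$ is the component of
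$1$ in $B$.

(ii) The triple $s''=(\fa,\fc',\fb)$ is also a cut. Both $q_{s'}$ and
the image of $q_s$ have the property which characterizes $q_{s''}$
in~(i).
\end{proof}

\begin{theorem}\label{Tflux}
Let $R$ satisfy Hypothesis~\ref{Hyp}, and suppose that $z+x=z+y$ in
$V(R)$. Then one can assign to every cut $s=(\fa,\fc,\fb)$ with
$x,y\in\fa$ an element
$$\phi(s)~\in~G(\fc)$$
in such a way that the following hold.
\begin{itemize}
\item[(i)] If $\fa\subset\fc$ then $\phi(s)=y-x$.
\item[(ii)] If $s'=(\fa',\fc',\fb')$ is a thickening of $s$ with
$x,y\in\fa'$, then the map $G(\fc)\ri G(\fc')$ takes $\phi(s)$ to
$\phi(s')$.
\end{itemize}
\end{theorem}

\begin{proof}
After enlarging $z$ we may assume that $z+x=z+y=[R^n]$. Choose
decompositions
$$R^n~=~Z\oplus X~=~Z'\oplus Y$$
with $[Z]=[Z']=z$, $[X]=x$ and $[Y]=y$. Let $v\in M_n(R)$ vanish on $X$
and map $Z$ isomorphically to $Z'$. Let $w$ vanish on $Y$ and be the
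inverse isomorphism on $Z'$. These choices are made once, before any cut
is considered. The matrices $1-wv$ and $1-vw$ are the projections onto
$X$ and $Y$.

Let $s=(\fa,\fc,\fb)$ be a cut with $x,y\in\fa$. The two projections
have their entries in $I_\fa$, so over $R_\fc$ they are annihilated by
$q_s$. Hence the matrix
$$v_s~=~(1-q_s)+q_sv~\in~M_n(R_\fc)$$
is invertible, with inverse $(1-q_s)+q_sw$. Define
$$\phi(s)~=~\ind_\fc(v_s)~.$$

If $\fa\subset\fc$ then $q_s=1$, and $v_s$ is the image of $v$. The
complex $C(v)$ is chain equivalent to the complex $X\ri Y$ with zero
differential, and (i) follows. In the situation of (ii),
Lemma~\ref{Lcentral}(ii) shows that $v_s$ maps to $v_{s'}$, and
Remark~\ref{Rnatural} completes the proof.
\end{proof}

\begin{remark}
The conclusion of Theorem~\ref{Tflux} refers only to the monoid $V(R)$.
If $x=y$ it is satisfied by $\phi=0$, so it places no restriction on
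cancellative monoids.
\end{remark}

\section{Polyhedra in the long ray}\label{Sray}

The construction of the counterexamples starts from a surjective inverse
system with trivial limit. Such systems are due to Higman and Stone
\cite{HS}; see also Waterhouse \cite{Waterhouse}. We include a proof,
since we want a bound on the cardinality.

\begin{lemma}\label{LHS}
Let $\FF$ be a finite or countable field. There is an inverse system of
$\FF$-vector spaces $H_\alpha$ $(\alpha<\omega_1)$, of cardinality at
most $\aleph_1$, such that
\begin{itemize}
\item[(i)] the maps $\pi_{\alpha\beta}:H_\beta\ri H_\alpha$
$(\alpha\leq\beta)$ are surjective,
\item[(ii)] $H_0\neq0$,
\item[(iii)] $\varprojlim H_\alpha=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a map from a countable ordinal to $\NN$ \emph{sparse} if it is
injective and its image has infinite complement. A sparse map on
$\alpha$ extends to a sparse map on any countable $\beta\geq\alpha$;
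choose such an extension in every case. Close the empty map under
restrictions and under the chosen extensions. There are $\aleph_1$
operations, so we obtain $\aleph_1$ maps. Let $T_\alpha$ be the set of
those with domain $\alpha$, and let $H_\alpha$ be the vector space with
basis $T_\alpha$. Restriction defines the maps $\pi_{\alpha\beta}$, and
(i) and (ii) are clear.

Let $(h_\alpha)$ be a nonzero element of the limit, and let
$S_\alpha\subset T_\alpha$ be the finite set of basis elements occurring
in $h_\alpha$. For $\alpha\leq\beta$, each element of $S_\alpha$ is the
restriction of an element of $S_\beta$. So $\alpha\mapsto|S_\alpha|$ is
a nondecreasing function $\omega_1\ri\NN$. Every countable subset of
$\omega_1$ is bounded, and hence this function is constant from some
$\gamma$ onwards. The constant is not zero. For
$\gamma\leq\alpha\leq\beta$, restriction is then a bijection
$S_\beta\ri S_\alpha$. An element of $S_\gamma$ thus extends compatibly
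to all countable ordinals. This gives an injection $\omega_1\ri\NN$,
which is absurd.
\end{proof}

\begin{notation}\label{Nray}
Fix a system as in Lemma~\ref{LHS}. The \emph{long ray} is the set
$\LL=\omega_1\times[0,1)$, ordered lexicographically. We identify the
ordinal $\alpha$ with the point $(\alpha,0)$.

A \emph{subdivision} is a finite subset
$F=\{0=\alpha_0<\alpha_1<\dots<\alpha_n\}$ of $\omega_1$. Its
\emph{cells} are the points $\{\alpha_i\}$, the segments
$[\alpha_{i-1},\alpha_i]$ and the ray $[\alpha_n,\infty)$, all viewed as
subsets of $\LL$. A \emph{polyhedron} is a union, possibly empty, of
cells of some subdivision. Any finitely many polyhedra are unions of
cells of a common subdivision, so the polyhedra are closed under union
and intersection. A polyhedron has finitely many components. Each is
either a \emph{bounded} component $[\alpha,\beta]$, with
$\alpha\leq\beta<\omega_1$, or a ray $[\alpha,\infty)$.
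\end{notation}

\begin{defin}\label{DH}
Put
$$H\big([\alpha,\beta]\big)~=~H_\alpha~,\qquad
H\big([\alpha,\infty)\big)~=~0~.$$
For a polyhedron $X$, let $H(X)$ be the direct sum of these groups over
the components of $X$. An inclusion $X\subset X'$ induces a map
$H(X)\ri H(X')$, as follows. If the component $[\alpha,\beta]$ of $X$
lies in the component $[\alpha',\beta']$ of $X'$, the map on its summand
is $\pi_{\alpha'\alpha}$. If it lies in a ray of $X'$, the map is zero.
\end{defin}

This makes $H$ a functor. We shall use the same letter for an element of
$H(X)$ and for its image in $H(X')$.

\begin{lemma}\label{Lcells}
Let $X$ be a union of cells of the subdivision
$F=\{\alpha_0<\dots<\alpha_n\}$. Then $H(X)$ is the quotient of
$$C(X)~=~\bigoplus_{\alpha_i\in X}H_{\alpha_i}$$
by the following relations~:
\begin{itemize}
\item[(i)] $h=\pi_{\alpha_{i-1}\alpha_i}(h)$ for $h\in H_{\alpha_i}$,
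whenever $[\alpha_{i-1},\alpha_i]\subset X$,
\item[(ii)] $h=0$ for $h\in H_{\alpha_n}$, if
$[\alpha_n,\infty)\subset X$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $X$ has one component, with least point $\alpha_j$.
The relations (i) eliminate the summands one at a time, starting from
the right, and leave $H_{\alpha_j}$. If $X$ is a ray, the relations (ii)
then kill the image of $\pi_{\alpha_j\alpha_n}$. By surjectivity this is
all of $H_{\alpha_j}$.
\end{proof}

\begin{lemma}\label{LMV}
For any two polyhedra $X$ and $Y$, the sequence
$$H(X\cap Y)\xrightarrow{~(1,-1)~}H(X)\oplus H(Y)\xrightarrow{~+~}
H(X\cup Y)\ri0$$
is exact.
\end{lemma}

\begin{proof}
Choose a common subdivision. Lemma~\ref{Lcells} expresses $H(X)$,
naturally in $X$, as the cokernel of a map $C'(X)\ri C(X)$, where
$C'(X)$ has one summand for each segment or ray of the subdivision
contained in $X$. A cell lies in $X\cap Y$ if and only if it lies in
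both $X$ and $Y$, and it lies in $X\cup Y$ if and only if it lies in one
of them. Hence the sequence of the lemma is exact with $C$ or $C'$ in
place of $H$. Now take cokernels.
\end{proof}

\section{Two refinement monoids}\label{Smonoid}

Pardo and Wehrung \cite{PW} observed that, for a semilattice of groups,
refinement comes down to a Mayer--Vietoris property such as
Lemma~\ref{LMV}. We use a weighted version of their observation, which
produces both examples at once.

\begin{notation}
Let $S$ be either the semiring $\QQ^+$ of nonnegative rational numbers,
or the Boolean semiring $\BB=\{0,1\}$, in which $1+1=1$. In both, the
nonzero elements are invertible, and a sum vanishes only if both terms
do. In Lemma~\ref{LHS} we take $\FF=\QQ$ when $S=\QQ^+$, and $\FF=\FF_2$
when $S=\BB$.

A \emph{weight} is a function $p:\LL\ri S$ with the following two
properties. It is constant on each component of $\LL\setminus F$, for
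some subdivision $F$, and its support
$$\supp p~=~\{t\in\LL\mid p(t)\neq0\}$$
is a polyhedron. The characteristic function $1_X$ of a polyhedron $X$
is an example.
\end{notation}

\begin{defin}\label{DM}
The monoid $M_S$ is the set of pairs $(p,g)$, with $p$ a weight and
$g\in H(\supp p)$. The addition is
$$(p,g)+(p',g')~=~(p+p',\,g+g')~,$$
where $g+g'$ is formed in $H(\supp p\cup\supp p')$.
\end{defin}

\begin{prop}\label{Prefine}
$M_S$ is a conical refinement monoid of cardinality $\aleph_1$. Every
element whose weight has support $\LL$ is an order-unit.
\end{prop}

\begin{proof}
The cardinality is clear, and $M_S$ is conical because $H(\emptyset)=0$.
Suppose that $\supp p_0=\LL$. A weight takes finitely many values, so
for any weight $p$ we can write $np_0=p+p'$, with $p'$ a weight of
support $\LL$. Since $H(\LL)=0$, we have $(p,g)+(p',0)=n(p_0,0)$ for
every $g$.

It remains to prove refinement. Suppose that
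$$(p_1,g_1)+(p_2,g_2)~=~(q_1,h_1)+(q_2,h_2)~.$$
Put $X_i=\supp p_i$ and $Y_j=\supp q_j$. Define
$$r_{ij}~=~\frac{p_iq_j}{p_1+p_2}$$
where the denominator is nonzero, and $r_{ij}=0$ elsewhere. Then
$r_{ij}$ is a weight with support $X_i\cap Y_j$, and
$$r_{i1}+r_{i2}~=~p_i~,\qquad r_{1j}+r_{2j}~=~q_j~.$$
The two polyhedra $X_i\cap Y_1$ and $X_i\cap Y_2$ cover $X_i$. By
Lemma~\ref{LMV} there are $g_{ij}\in H(X_i\cap Y_j)$ with
$g_{i1}+g_{i2}=g_i$. Consider the errors
$$d_j~=~h_j-g_{1j}-g_{2j}~\in~H(Y_j)~.$$
Their sum vanishes in $H(Y_1\cup Y_2)$. By Lemma~\ref{LMV} there is an
element $d\in H(Y_1\cap Y_2)$ which maps to $d_1$ in $H(Y_1)$ and to
$-d_2$ in $H(Y_2)$. A third application of the lemma gives $d=e_1+e_2$,
with $e_i\in H(X_i\cap Y_1\cap Y_2)$. The elements
$$z_{i1}~=~(r_{i1},\,g_{i1}+e_i)~,\qquad z_{i2}~=~(r_{i2},\,g_{i2}-e_i)$$
form the required refinement.
\end{proof}

\begin{prop}\label{Pprops}
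{\rm(i)} The monoid $M_\BB$ satisfies the identity $3x=x$.\\
{\rm(ii)} The monoid $M_{\QQ^+}$ is stably finite, strongly separative
and unperforated.
\end{prop}

\begin{proof}
(i) Here $3p=p$ for every weight, and the groups $H(X)$ are
$\FF_2$-vector spaces.

(ii) Let $x=(p,g)$ and $y=(p',g')$. If $x+y=x$ then $p'=0$, and so
$y=0$. If $2x=x+y$ then $p=p'$. The equation $2g=g+g'$ therefore holds
in $H(\supp p)$ itself, and $g=g'$. Finally, multiplication by $n\geq1$
is an automorphism of the monoid, so $nx\leq ny$ implies $x\leq y$.
\end{proof}

\section{$M_S$ is not the monoid of an exchange ring}\label{Smain}

We are ready to apply Theorem~\ref{Tflux}, to the cuts of $M_S$ obtained
by removing a segment from the long ray.

\begin{notation}
For a polyhedron $X$, put
$$\fm_X~=~\{(p,g)\in M_S\mid\supp p\subset X\}~.$$
This is an order-ideal. The map $(p,g)\mapsto g$ is additive, and
extends to a homomorphism
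$$\eta_X~:~G(\fm_X)\ri H(X)$$
which is natural for inclusions of polyhedra.
\end{notation}

\begin{theorem}\label{Tmain}
Let $S$ be $\BB$ or $\QQ^+$. No ring $R$ satisfying Hypothesis~\ref{Hyp}
has $V(R)\cong M_S$. In particular, $M_S$ is not the monoid of an
exchange ring.
\end{theorem}

\begin{proof}
Suppose that $R$ is such a ring, and identify $V(R)$ with $M_S$. Choose
a nonzero $h\in H_0=H(\{0\})$, and put
$$x~=~(1_{\{0\}},0)~,\qquad y~=~(1_{\{0\}},h)~,\qquad z~=~(1_\LL,0)~.$$
Since $H(\LL)=0$, we have $z+x=z+y$. Let $\phi$ be the function provided
by Theorem~\ref{Tflux}.

For $\alpha<\beta<\omega_1$, consider the triple
$$s(\alpha,\beta)~=~\big(\fm_{[0,\alpha]}\,,\,\fm_{[\alpha,\beta]}\,,\,
\fm_{[\beta,\infty)}\big)~.$$
The first and third polyhedra are disjoint, and the three together cover
$\LL$. By Proposition~\ref{Prefine} the triple is a cut. The elements
$x$ and $y$ lie in $\fm_{[0,\alpha]}$, so we may define
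$$h(\alpha,\beta)~=~\eta_{[\alpha,\beta]}\,\phi\big(s(\alpha,\beta)\big)
~\in~H\big([\alpha,\beta]\big)~=~H_\alpha~.$$
If $\alpha'\leq\alpha<\beta\leq\beta'$ then $s(\alpha',\beta')$ is a
thickening of $s(\alpha,\beta)$. Theorem~\ref{Tflux}(ii) and the
naturality of $\eta$ give
$$h(\alpha',\beta')~=~\pi_{\alpha'\alpha}\,h(\alpha,\beta)~.$$
The case $\alpha'=\alpha$ shows that $h(\alpha,\beta)$ is independent of
$\beta$; call it $h_\alpha$. The general case then says that
$$(h_\alpha)_{\alpha<\omega_1}~\in~\varprojlim H_\alpha~.$$
On the other hand $\fm_{\{0\}}\subset\fm_{[0,1]}$, and
Theorem~\ref{Tflux}(i) gives
$$h_0~=~\eta_{[0,1]}(y-x)~=~h~\neq~0~.$$
This contradicts Lemma~\ref{LHS}(iii). The last assertion of the theorem
follows from Lemma~\ref{Lexch}.
\end{proof}

\begin{remark}\label{Rnonunital}
Nothing is gained by allowing exchange rings without identity, in the
sense of Ara \cite{AraExt}. If $I$ is such a ring and the idempotent
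$e\in M_n(I)$ represents an order-unit of $V(I)$, then $eM_n(I)e$ is an
exchange ring with identity, and it has the same monoid as $I$.
\end{remark}

\section{Countable submonoids}\label{Scount}

In this section $S=\BB$. A weight is then just a polyhedron, and we
write the elements of $M_\BB$ as pairs $(X,g)$. We shall show that
$M_\BB$ is exhausted by countable submonoids which do come from exchange
rings.

\begin{defin}\label{Dpiece}
Let $F$ be a subdivision with largest element $\gamma$, and let
$K\subset H_\gamma$ be a finite or countable subspace. For $\alpha\in F$
put $K_\alpha=\pi_{\alpha\gamma}(K)$. If $X$ is a union of cells of $F$,
let $K(X)\subset H(X)$ be the subgroup obtained by replacing $H_\alpha$
by $K_\alpha$ in Definition~\ref{DH}. The pairs $(X,g)$, with $X$ a
union of cells of $F$ and $g\in K(X)$, form a submonoid
$M(F,K)\subset M_\BB$. Such a submonoid will be called a \emph{piece}.
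\end{defin}

The maps between the $K_\alpha$ are surjective. Hence
Lemmas~\ref{Lcells} and~\ref{LMV} hold for the groups $K(X)$, with the
same proofs.

\begin{lemma}\label{Lpieces}
Every piece is a refinement monoid, with order-unit $(\LL,0)$. Given a
piece and a finite subset of $M_\BB$, there is a piece containing both.
The monoid $M_\BB$ is the directed union of its finite pieces.
\end{lemma}

\begin{proof}
The first assertion is proved exactly as Proposition~\ref{Prefine}. For
the second, suppose we are given $M(F,K)$ and finitely many elements
$(X_i,g_i)$. Choose a subdivision $F'\supset F$ for which every $X_i$ is
a union of cells, and let $\gamma'$ be its largest element. Lift a basis
of $K$, and all the components of the $g_i$, to $H_{\gamma'}$. If $K'$
is the span of these lifts, then $M(F',K')$ is the required piece. It is
finite when $K$ is finite, and this gives the last assertion.
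\end{proof}

\begin{reminder}\label{Rgraph}
Let $E$ be a countable directed graph in which every vertex emits a
finite, nonzero number of edges. Write $t(e)$ for the target of an edge
$e$. The \emph{graph monoid} $M_E$ is generated by the vertices, subject
to the relations $v=\sum_e t(e)$, where $e$ runs over the edges leaving
$v$. Let $k$ be a field. The \emph{Leavitt path algebra} $L=L_k(E)$ is
the $k$-algebra, in general without identity, which is universal for
orthogonal idempotents indexed by the vertices together with
isomorphisms $vL\cong\bigoplus_e t(e)L$. We need two facts.
\begin{itemize}
\item[(i)] The map $v\mapsto[vL]$ is an isomorphism $M_E\ri V(L)$. This
is due to Ara, Moreno and Pardo \cite[Theorem~3.5]{AMP}.
\item[(ii)] Suppose that at every vertex $v$ there are at least two
closed paths which return to $v$ only at their end. Then $L$ is an
exchange ring. This is part of a theorem of Aranda Pino, Pardo and Siles
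Molina \cite[Theorem~4.5]{APS}.
\end{itemize}
\end{reminder}

\begin{lemma}\label{Lgraph}
Every piece $M(F,K)$ is isomorphic to $M_E$, for a graph $E$ satisfying
the condition in Reminder~\ref{Rgraph}{\rm(ii)}.
\end{lemma}

\begin{proof}
For each cell $c$ of $F$, list the elements of $K(c)$, with repetitions
allowed, as $g_{c,0}=0,g_{c,1},g_{c,2},\dots$. Let $\Phi$ be the free
monoid on symbols $v_{c,n}$, and define
$$\ell~:~\Phi\ri M(F,K)~;~v_{c,n}\mapsto(c,g_{c,n})~.$$
By Lemma~\ref{Lcells} this map is surjective. Let $N_c$ be the countable
set $\ell^{-1}(c,0)$, and list it as $s_{c,1},s_{c,3},s_{c,5},\dots$.
Put
$$r(v_{c,n})~=~\begin{cases}
2(v_{c,0}+v_{c,1}+\dots+v_{c,n+2})&\text{if $n$ is even,}\\
v_{c,0}+s_{c,n}&\text{if $n$ is odd.}
\end{cases}$$
In both cases $r(v_{c,n})\in N_c$. Let $E$ have the symbols $v_{c,n}$ as
its vertices, with one edge from $v$ to $w$ for each occurrence of $w$
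in $v+r(v)$. Then $M_E$ is the quotient of $\Phi$ by the relations
$v=v+r(v)$, and $\ell$ factors through $M_E$.

Every vertex $v_{c,n}$ carries a loop, and emits a further edge to
$v_{c,0}$. From $v_{c,0}$ there is a path to every $v_{c,m}$, through
the vertices of even index. So the condition in
Reminder~\ref{Rgraph}(ii) holds. If $c'\subset c$ then
$v_{c,0}+2v_{c',m}\in N_c$, and there is therefore a path from $v_{c,n}$
to $v_{c',m}$ as well. It follows that
$$v_{c',m}~\leq~v_{c,n}\quad\text{in $M_E$, whenever }c'\subset c~.
\eqno{(*)}$$

It remains to prove that $M_E\ri M(F,K)$ is injective. For a union of
cells $X$, let $\ZZ[X]$ be the free abelian group on the vertices
$v_{c,n}$ with $c\subset X$. We claim that the kernel of
$\ZZ[X]\ri K(X)$ is generated by the elements $r(v_{c,n})$ with
$c\subset X$.

Suppose first that $X$ is a single cell $c$. An element of the kernel
becomes an element of $N_c$ when we add to it a suitable element of
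$N_c$ with large even coefficients. So it has the form
$s_{c,n}-s_{c,m}=r(v_{c,n})-r(v_{c,m})$, with $n$ and $m$ odd. For
general $X$, divide $\ZZ[X]$ by the kernels belonging to the individual
cells. Each $K(c)$ is generated by the groups at the endpoints of $c$,
so the result is a quotient of $\bigoplus_{\alpha\in F\cap X}K_\alpha$.
The relations of Lemma~\ref{Lcells} hold in this quotient, because each
of them involves only one cell. The quotient is therefore $K(X)$, and
the claim follows.

Now let $a,b\in\Phi$, with $\ell(a)=\ell(b)=(X,g)$. By the claim, there
is an equation in $\Phi$
$$a+\sum_i r(v_i)~=~b+\sum_j r(w_j)~,$$
where the $v_i$ and $w_j$ are vertices belonging to cells contained in
$X$. Any cell contained in $X$ is contained in the cell of some vertex
occurring in $a$. By $(*)$ we have $v_i\leq a$ in $M_E$, and hence
$a+r(v_i)=a$. In the same way $b+r(w_j)=b$. Thus $a=b$ in $M_E$.
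\end{proof}

\begin{prop}\label{Pchain}
Let $k$ be a field, and let $M_0\subset M_1\subset\cdots$ be an
increasing sequence of pieces. Then $\bigcup_nM_n\cong V(R)$ for some
exchange $k$-algebra $R$.
\end{prop}

\begin{proof}
Choose graphs $E_n$ as in Lemma~\ref{Lgraph}. Let $\cP_n$ be the
category of direct summands of finite sums of the modules $vL_k(E_n)$.
Its monoid of isomorphism classes is $M_n$. For each vertex $v$ of
$E_n$, choose an object $P_v$ of $\cP_{n+1}$ whose class is the image of
$v$ in $M_{n+1}$. The relations of $M_{E_n}$ hold in $M_{n+1}$, so we
may choose isomorphisms $P_v\cong\bigoplus_eP_{t(e)}$. By the universal
property of $L_k(E_n)$, and because idempotents split in $\cP_{n+1}$,
these choices define a $k$-linear functor $\cP_n\ri\cP_{n+1}$. It
induces the inclusion $M_n\subset M_{n+1}$.

Let $U_0\in\cP_0$ have class $(\LL,0)$, let $U_n$ be its image in
$\cP_n$, and put $R_n=\End(U_n)$. By Reminder~\ref{Rgraph} and
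Remark~\ref{Rnonunital}, $R_n$ is an exchange ring with $V(R_n)=M_n$.
The functors give homomorphisms $R_n\ri R_{n+1}$; let $R$ be the direct
limit. The condition in Definition~\ref{Dexchange} passes to direct
limits, and $V$ commutes with them.
\end{proof}

\begin{theorem}\label{Telem}
Every countable subset of $M_\BB$ is contained in a countable elementary
submonoid which is isomorphic to $V(R)$ for an exchange ring $R$.
Consequently no set of first-order sentences singles out the monoids of
exchange rings among the conical refinement monoids with an order-unit.
\end{theorem}

\begin{proof}
Fix Skolem functions for $M_\BB$. By Lemma~\ref{Lpieces} we can
construct an increasing sequence of pieces $M_n$, adjoining one
prescribed element at each step. The pieces are countable. We can
therefore arrange to adjoin, at some step, each element of the given
subset, and each value of a Skolem function on a tuple from any of the
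$M_n$. The union is then an elementary submonoid of $M_\BB$, and it is
the monoid of an exchange ring by Proposition~\ref{Pchain}. It satisfies
the same first-order sentences as $M_\BB$, which by Theorem~\ref{Tmain}
is not the monoid of an exchange ring.
\end{proof}

\end{document}
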